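\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\En}{\mathrm{En}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\hG}{\widehat{G}}

\begin{document}

\title{An $n^{2-o(1)}$-Multiplicative Improvement of the Gilbert-Varshamov Bound for Quantum Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

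\begin{abstract}
The quantum \emph{Gilbert-Varshamov} (GV) bound is the standard existence result for stabilizer codes. Its finite length form was recently improved by a factor of order $n$, which is also the factor that Jiang and Vardy obtained for classical non-linear codes. We show that stabilizer codes go well beyond this factor. For every fixed prime power $q$, every fixed $0<\delta<1-1/q^2$ with $H_{q^2}(\delta)<1/2$, and all sufficiently large $n$, we improve the quantum GV bound at relative distance $\delta$ by a factor of $n^{2-o(1)}$.

Our codes are degenerate, and the proof relies on this. We use a group of $n^{1-o(1)}$ coordinate permutations that also has $n^{1-o(1)}$ orbits on the coordinates. Counting low-weight vectors by orbits gives one factor of $n^{1-o(1)}$. A second such factor comes from choosing a suitable self-dual code inside the large subspace fixed by the group. This self-dual code contains vectors of small weight, but all of them are stabilizers. The two main ingredients are a theorem on symplectic self-dual codes avoiding a set of small additive energy, and a stability version of the weight bound for abelian codes.
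\end{abstract}

\section{Introduction}

The \emph{Gilbert-Varshamov} (GV) bound~\cite{Gil,Var} states that a $q$-ary code of length $n$ and minimum distance $d$ can have as many codewords as $q^n$ divided by the volume of a Hamming ball of radius $d-1$. Over small alphabets, no code family is known to exceed the resulting rate at a fixed relative distance. This has led to the study of improvements by a multiplicative factor that grows with $n$.

Jiang and Vardy~\cite{JV} gained a factor of order $n$ for binary non-linear codes, and Vu and Wu~\cite{VW} did so for every alphabet. For linear codes, Gaborit and Z\'emor~\cite{GZ} reached the same order with double circulant codes of rate $1/2$, and Hao, Huang, Livshyts, and Tikhomirov~\cite{HHLT} gained a factor of order $\sqrt n$ at all rates. Yuan and Zhu~\cite{YZ2} recently raised this to order $n$ over every finite field. Saglam~\cite{Sag} proved the same for binary linear codes in a wider range of distances, and a subexponential time construction appears in~\cite{YZ3}.

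The quantum GV bound~\cite{CRSS,AK,FM,JX} plays the same role for stabilizer codes. Let $\Vol_q^S(2n,d-1)$ be the number of Pauli errors of weight less than $d$ on $n$ qudits. The bound gives an $[[n,n-k,d]]_q$ code when
\begin{equation}\label{eq:ratio}
q^{-k}\,\Vol_q^S(2n,d-1)
\end{equation}
is below a constant. Algebraic geometry codes give better rates over large fields~\cite{FLX}, but no such result is known for qubits. Yuan and Zhu showed that \eqref{eq:ratio} may be as large as $c\sqrt n$~\cite{YZ1}, and then as large as $cn$~\cite{YZ2}. To our knowledge, the latter is the best previous result that holds for every $q$.

The arguments that give the factor $n$ stop there for concrete reasons. A final linear constraint can be prescribed on at most $2n$ independent vectors, and a cyclic shift groups vectors into orbits of size at most $n$. It is therefore natural to ask whether order $n$ is the limit. A related question is whether \emph{degenerate} codes, whose stabilizers may have weight less than $d$, give better existence bounds than pure codes do. Degeneracy is known to help on very noisy channels~\cite{DSS}, while the improvements in~\cite{FM,YZ1,YZ2} all use pure codes. In this paper, we use degenerate codes to show that order $n$ is not the limit.

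\subsection{Our Contributions and Techniques}

Our main result, Theorem~\ref{thm:main}, shows that \eqref{eq:ratio} may be as large as
\[
n^2\exp\bigl(-C\sqrt{\ln n\,\ln\ln n}\bigr)=n^{2-o(1)}.
\]
It holds for every prime power $q$, for every fixed relative distance at which the quantum GV rate is positive, and for all sufficiently large lengths. The idea is to use symmetry and linear independence together, so that their gains multiply.

Suppose that a code is invariant under an abelian group $G$ of coordinate permutations, and that its low-weight vectors form orbits of size $|G|$. All vectors in an orbit have the same average over $G$, which we call their \emph{label}. Hence stabilizers taken from the fixed space $V_0$ treat a whole orbit in the same way, and one may hope to remove about $\dim V_0$ orbits with them. If $G$ acts freely on the coordinates, then $|G|\cdot\dim V_0=2n$ and nothing is gained. We instead let $G=(\mathbb Z/p^a\mathbb Z)^r$ act freely on most coordinates, and through many different cyclic quotients on the others. Then both $|G|$ and $\dim V_0$ are $n^{1-o(1)}$. This creates two difficulties.

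First, most of $V_0$ is supported on $o(n)$ coordinates. So $V_0$ cannot carry the many logical operators that the one-step elimination of~\cite{YZ2} would need. We place a symplectic self-dual code in $V_0$, so that its low-weight vectors are stabilizers and do not affect the distance. Theorem~\ref{thm:lagr} shows that a self-dual code in $\F_q^{2N}$ can avoid any set of size $cNq^N$ that is closed under scalars and has small additive energy. To obtain small energy, we include a block of coordinates on which $G$ acts trivially. On this block, the set of labels is a union of Hamming spheres.

Second, vectors that lie in only some of the isotypic components satisfy fewer checks, and they may vanish on almost all the short orbits. The usual weight bound for abelian codes leaves no room for this loss. Theorem~\ref{thm:stab} improves that bound by an exponential factor unless the set of characters is close to a subgroup of $\hG$. Every proper subgroup has an unusually large share of its elements in $p\hG$, so we handle the remaining case by giving these characters more checks.

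Several ideas are taken from earlier work. Counting by orbits is due to Gaborit and Z\'emor~\cite{GZ}. Giving more checks to the components of short period is used for cyclic groups in~\cite{YZ3}, and a related device for lattices appears in~\cite{GGS}. The weight bound that we strengthen is used in~\cite{BM,FL}. The proof of Theorem~\ref{thm:lagr} combines the moment method of~\cite{HHLT} and the control of dependencies in~\cite{YZ2,Sag} with Whitney's broken circuits~\cite{Whi} and the Cauchy--Schwarz argument behind Bourgain's extractor~\cite{Bou}.

Our result does not change the asymptotic rate. Since the proof uses degeneracy, it also gives no new bound for pure codes or for classical linear codes.

\subsection{Organization}

Section~\ref{sec:2} fixes notation and collects basic facts on quantum codes and abelian codes. Section~\ref{sec:3} constructs self-dual codes that avoid a given set. Section~\ref{sec:4} proves the stability bound for abelian codes. Section~\ref{sec:5} combines these results to improve the quantum GV bound.

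\section{Preliminaries}\label{sec:2}

Let $q$ be a prime power and put $Q=q^2$. We fix a nontrivial additive character $\psi$ of $\F_q$. The $Q$-ary entropy function is $H_Q(x)=x\log_Q(Q-1)-x\log_Qx-(1-x)\log_Q(1-x)$.

\subsection{Quantum Codes}

We identify $\F_q^{2n}$ with $\Sigma^n$, where $\Sigma=\F_q^2$. The symplectic form is
\[
\bigl\langle (a_i,b_i)_{i},(a_i',b_i')_{i}\bigr\rangle=\sum_i(a_ib_i'-b_ia_i'),
\]
and $\perp$ always refers to this form. The weight $\wt(v)$ is the number of nonzero coordinates of $v\in\Sigma^n$. A subspace $\cC$ is \emph{self-orthogonal} if $\cC\subseteq\cC^\perp$ and \emph{self-dual} if $\cC=\cC^\perp$.

\begin{lemma}[{\cite[Theorem~13]{KKKS}}]\label{lem:stabilizer}
Let $\cC\subseteq\F_q^{2n}$ be self-orthogonal of dimension $k<n$. Then there is an $[[n,n-k,d']]_q$ stabilizer code, where $d'$ is the minimum weight of a vector in $\cC^\perp\setminus\cC$.
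\end{lemma}

Fix $0<\delta<1-1/Q$ and let $d-1=\lfloor\delta n\rfloor$ and $h=H_Q(\delta)$. Let $B\subseteq\Sigma^n$ be the set of vectors of weight at most $d-1$. By Stirling's formula,
\[
|B|=\Vol_q^S(2n,d-1)=\sum_{i=0}^{d-1}\binom ni(Q-1)^i=\Theta(n^{-1/2}Q^{hn}).
\]
Define
\[
z=\frac{\delta}{(Q-1)(1-\delta)},\qquad \rho=\frac{1+z}{1+(Q-1)z}.
\]
Both lie in $(0,1)$, and $z^{-\delta}(1+(Q-1)z)=Q^h$. Let $\mu$ be the product measure under which each coordinate is zero with probability $1-\delta$ and is otherwise uniform on $\Sigma\setminus\{0\}$.

\begin{lemma}\label{lem:fourier}
For large $n$, every set $\cA\subseteq\Sigma^n$ and every subspace $P\subseteq\Sigma^n$ satisfy
\[
|B\cap\cA|\le n|B|\,\mu(\cA),\qquad
\mu(P^\perp)\le\frac1{|P|}\sum_{\xi\in P}\rho^{\wt(\xi)},\qquad
|B\cap P^\perp|\le\frac{|B|}{|P|}\Bigl(1+n\sum_{0\ne\xi\in P}\rho^{\wt(\xi)}\Bigr).
\]
The second inequality holds for every length.
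\end{lemma}

\begin{proof}
Every $v\in B$ has $\mu(v)\ge Q^{-hn}$, and $Q^{hn}\le n|B|$. This gives the first bound. For the others, write $1_{P^\perp}(v)=|P|^{-1}\sum_{\xi\in P}\psi(\langle\xi,v\rangle)$. If $\wt(\xi)=j$, then
\[
\sum_v\psi(\langle\xi,v\rangle)x^{\wt(v)}=(1+(Q-1)x)^{n-j}(1-x)^j.
\]
Setting $x=z$ gives the second bound. The coefficients of this polynomial are bounded in absolute value by those of $(1+(Q-1)x)^{n-j}(1+x)^j$. Their sum over degrees at most $\delta n$ is therefore at most $z^{-\delta n}(1+(Q-1)z)^n\rho^j=Q^{hn}\rho^j$ in absolute value. This gives the third bound.
\end{proof}

For comparison, we record the previous best result in our notation.

\begin{lemma}[{\cite[Theorem~4.1]{YZ2}}]\label{lem:previous}
Suppose that $h<1/2$. There is a constant $c>0$ such that, for large $n$ and $k\le n$, a $k$-dimensional self-orthogonal code $\cC$ with $\cC^\perp\cap B=\{0\}$ exists whenever $q^{-k}|B|\le cn$.
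\end{lemma}

\subsection{Abelian Codes}

Let $G$ be a finite abelian group of order $M$ coprime to $q$. Let $\hG$ be its group of characters with values in $\overline{\F}_q^{\,*}$, written additively. A \emph{class} is an orbit of the map $\chi\mapsto q\chi$ on $\hG$. A subset of $\hG$ is \emph{closed} if it is a union of classes. The class of a character of order $j$ has size $\ord_j(q)$, the multiplicative order of $q$ modulo $j$.

Every $\F_q[G]$-module $V$ is the direct sum of its isotypic components $V_\alpha$, one for each class $\alpha$. The algebra $\F_q[G]$ acts on $V_\alpha$ through a field $E_\alpha$ of size $q^{|\alpha|}$, so the submodules of $V_\alpha$ are its $E_\alpha$-subspaces. If $V$ has a $G$-invariant nondegenerate symplectic form, then $V_\alpha$ is perfectly paired with $V_{-\alpha}$ and is orthogonal to all other components.

For a closed set $X$, let $I_X\subseteq\F_q^G$ be the sum of the components indexed by the classes in $X$. This code is invariant under translations and has dimension $|X|$, and $I_X\cap I_{X'}=I_{X\cap X'}$. If $Y\le\hG$ is the annihilator of $K\le G$, then $I_Y$ consists of the functions that are constant on the cosets of $K$. We write $I_X^\Sigma=I_X\otimes\Sigma\subseteq\Sigma^G$.

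\section{Self-Dual Codes Avoiding a Given Set}\label{sec:3}

A random self-dual code in $\F_q^{2N}$ contains a given nonzero vector with probability $1/(q^N+1)$. So any set of at most $q^N$ nonzero vectors can be avoided. In this section, we gain a factor of order $N$ when the set has little additive structure. Let
\[
\En(U)=|\{(y_1,y_2,y_3,y_4)\in U^4:y_1+y_2=y_3+y_4\}|.
\]

\begin{thm}\label{thm:lagr}
For every $0<\gamma\le1$ there is a constant $c_1>0$ such that the following holds for all large $N$. Let $U\subseteq\F_q^{2N}\setminus\{0\}$ be closed under nonzero scalars, and suppose that
\[
|U|\le c_1Nq^N,\qquad \En(U)\le q^{(3-\gamma)N}.
\]
Then some self-dual code $L\subseteq\F_q^{2N}$ is disjoint from $U$.
\end{thm}

We may assume that $|U|>q^N$. A tuple $(y_1,\ldots,y_j)\in U^j$ is \emph{isotropic} if its entries are pairwise orthogonal. It is \emph{clean} if no combination $\sum_ia_iy_i$ with at least two nonzero coefficients lies in $U\cup\{0\}$.

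\begin{lemma}\label{lem:tuples}
Let $j\le\gamma^2N/1000$, and let $y_1,\ldots,y_j$ be independent and uniform in $U$. For large $N$,
\[
\Bigl|q^{\binom j2}\Pr[\text{isotropic}]-1\Bigr|\le q^{-\gamma N/8},\qquad
q^{\binom j2}\Pr[\text{isotropic and not clean}]\le q^{-\gamma N/8}.
\]
\end{lemma}

\begin{proof}
For an alternating $j\times j$ matrix $A$ over $\F_q$, put $\psi_A=\psi\bigl(\sum_{i<i'}A_{ii'}\langle y_i,y_{i'}\rangle\bigr)$. The sum $\sum_A\psi_A$ is $q^{\binom j2}$ times the indicator of being isotropic.

Let $u(A)$ be the largest size of an invertible submatrix $A_{I,J}$ with $I\cap J=\emptyset$. Only $A=0$ has $u(A)=0$. The sets $I,J$ and the rows indexed by $I\cup J$ determine $A$, because $A_{I\cup\{i\},J\cup\{i'\}}$ is singular for all distinct $i,i'\notin I\cup J$. Hence at most $j^{2u}q^{2uj}\le q^{4uj}$ matrices have $u(A)=u$.

We claim that, for all functions $g_i$ with $|g_i|\le1$,
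\begin{equation}\label{eq:bilinear}
\Bigl|\E\,\psi_A\prod_ig_i(y_i)\Bigr|\le q^{-\gamma u(A)N/4}.
\end{equation}
Let $\nu$ be the distribution of $y_1-y_2$, so that $\|\nu\|_2^2=\En(U)/|U|^4\le q^{-(1+\gamma)N}$. Put $u=u(A)$ and fix all $y_i$ with $i\notin I\cup J$. The expectation becomes $\E\,F(y_I)F'(y_J)\psi(b(y_I,y_J))$, where $|F|,|F'|\le1$ and $b$ is a perfect pairing on $\F_q^{2Nu}$. By two applications of Cauchy--Schwarz, the fourth power of its absolute value is at most $\E\,\psi(b(x,x'))$, where $x,x'$ are independent with distribution $\nu^{\otimes u}$. By Cauchy--Schwarz and Parseval, this is at most $q^{Nu}\|\nu\|_2^{2u}\le q^{-\gamma uN}$. This proves \eqref{eq:bilinear}. The first assertion follows, since $\sum_{u\ge1}q^{4uj-\gamma uN/4}\le q^{-\gamma N/8}$.

Now fix $a\in\F_q^j$ with at least two nonzero entries, and let $\mathcal E$ be the event $\sum_ia_iy_i\in U\cup\{0\}$. As $U$ is closed under scalars, the sum of two of the nonzero terms has distribution $\nu$. Conditioning on the other terms gives
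\[
\Pr[\mathcal E]\le\sqrt{2|U|}\,\|\nu\|_2\le2q^{-\gamma N/2}.
\]
The indicator of $U\cup\{0\}$ is a combination of $q^{2N}$ additive characters with coefficients of absolute value at most one. So \eqref{eq:bilinear} also gives $|\E\,1_{\mathcal E}\psi_A|\le q^{2N-\gamma u(A)N/4}$. Summing over $a$ and $A$, we obtain
\[
q^{\binom j2}\Pr[\text{isotropic and not clean}]\le\sum_{u\ge0}q^{j+4uj}\min\bigl\{2q^{-\gamma N/2},\,q^{2N-\gamma uN/4}\bigr\}.
\]
Each term with $u\le16/\gamma$ is at most $2q^{-0.4\gamma N}$, and each other term is at most $q^{-0.12\gamma uN}$. The second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lagr}]
Let $\overline U$ be the set of projective points represented in $U$, and fix a linear order on it. Call a subset of $\overline U$ \emph{admissible} if each of its nonempty subsets contains the smallest point of $\overline U$ in the span of that subset. A clean tuple represents an admissible set of distinct points. An admissible set is linearly independent: removing any point from a minimal dependent set leaves its span unchanged.

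Let $L$ be a uniformly random self-dual code, and let $a_j(L)$ count the admissible $j$-sets contained in $L$. For every odd $J$,
\begin{equation}\label{eq:bonferroni}
\sum_{j=0}^J(-1)^ja_j(L)\le 1_{\{L\cap U=\emptyset\}}.
\end{equation}
Indeed, the sum is $1$ if $L\cap U=\emptyset$. Otherwise, let $x$ be the smallest point of $\overline U$ in $L$. Adding or removing $x$ preserves admissibility of subsets of $L$. So all terms cancel except for some sets of size $J$, and these have negative sign.

There are $\prod_{i=1}^N(q^i+1)$ self-dual codes in $\F_q^{2N}$. Hence a fixed self-orthogonal subspace of dimension $j$ lies in $L$ with probability
\[
\prod_{i=0}^{j-1}\frac1{q^{N-i}+1}=q^{-jN+\binom j2}\bigl(1+O(q^{j-N})\bigr).
\]
Put $\lambda=|\overline U|q^{-N}\le c_1N$, and choose an odd $J$ between $\gamma^2N/2000$ and $\gamma^2N/1000$. By Lemma~\ref{lem:tuples}, uniformly for $j\le J$,
\[
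\E\,a_j(L)=\frac{\lambda^j}{j!}\bigl(1+O(q^{-\gamma N/8})\bigr).
\]
Taking expectations in \eqref{eq:bonferroni} gives
\[
\Pr[L\cap U=\emptyset]\ge e^{-\lambda}-\frac{\lambda^{J+1}}{(J+1)!}-O\bigl(e^\lambda q^{-\gamma N/8}\bigr).
\]
Take $c_1=\gamma^2/20000$. Then $\lambda\le J/10$, the middle term is at most $e^{-J}$, and the right side is positive for large $N$.
\end{proof}

\section{Low-Weight Vectors in Abelian Codes}\label{sec:4}

In this section, $G$ is an abelian group of order $M$ coprime to $q(q-1)$. For $X\subseteq\hG$, let
\[
\Delta(X)=\min_{Y\le\hG}|X\triangle Y|
\]
be the distance from $X$ to the nearest subgroup. We prove the following result.

\begin{thm}\label{thm:stab}
For every $0<x<1$ there is a constant $c_0=c_0(q,x)>0$, independent of $G$, such that every nonempty closed set $X\subseteq\hG$ satisfies
\[
\sum_{v\in I_X^\Sigma}x^{|X|\wt(v)/M}\le\bigl(1+(Q-1)x\bigr)^{|X|}Q^{-c_0\Delta(X)}.
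\]
\end{thm}

Without the last factor, this is a form of the standard bound for balanced codes~\cite{BM,FL}, and equality holds when $X$ is a subgroup.

Put $k=|X|$ and choose an information set $I\subseteq G$ of $I_X$. Then $|I|=k$, and there is a matrix $A$ such that $v_g=\sum_{i\in I}A_{gi}v_i$ for all $v\in I_X$ and $g\in G$. Let $t\ge0$ be the largest integer for which there are disjoint sets $T_1,T_2\subseteq I$ and a set $J\subseteq G$, each of size $t$, with $A_{J,T_1}$ and $A_{J,T_2}$ both invertible. Fix such sets and put $D=I\setminus(T_1\cup T_2)$.

\begin{lemma}\label{lem:structure}
We have $\Delta(X)\le76t$.
\end{lemma}

\begin{proof}
If $k\le26t$, then $|X\triangle\{0\}|\le2k\le52t$. So assume that $k'=|D|=k-2t>24t$.

We first show that $I_X$ is close to a repetition code. For $g\notin J$ and $s\in\{1,2\}$, consider the row vector
\[
R_g^s=A_g-A_{g,T_s}A_{J,T_s}^{-1}A_J.
\]
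For $i\in D$, the matrix $A_{J\cup\{g\},T_s\cup\{i\}}$ is invertible exactly when $R_g^s(i)\ne0$. By the maximality of $t$, there are no distinct $i_1,i_2\in D$ with $R_g^1(i_1)\ne0$ and $R_g^2(i_2)\ne0$. So one of the two rows has at most one nonzero entry in $D$.

Let $I'$ be the subcode of $I_X$ vanishing on $J\cup T_1\cup T_2$, so that $\dim I'\ge k-3t$. On $I'$ we have $v_g=\sum_{i\in D}R_g^s(i)v_i$ for both values of $s$. Thus each coordinate of $v\in I'$ is a fixed multiple of a single coordinate in $D$. It follows that $I'$ lies in a space $\cR$ spanned by $k'$ nonzero vectors $f_i$, $i\in D$, with disjoint supports.

Next we show that translations almost permute the lines spanned by the $f_i$. Fix $g\in G$. Since $I'$ and $gI'$ both lie in $I_X$,
\[
\dim(\cR\cap g\cR)\ge k-6t=k'-4t.
\]
Form a bipartite graph on the $2k'$ vectors $f_i$ and $gf_j$ by joining two vectors when their supports meet. The space $\cR\cap g\cR$ is a direct sum over the connected components, and each component contributes dimension at most one. Let $e_2$ count the contributing components with two vertices, and let $e_3$ count the larger ones. Then $e_2+e_3\ge k'-4t$ and $2e_2+3e_3\le2k'$, so $e_2\ge k'-12t$. Thus, for all but at most $12t$ indices $j$, the vector $gf_j$ is proportional to some $f_i$. In that case we say that $g$ is \emph{good} for $j$.

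Let $\epsilon_j$ be the fraction of elements of $G$ that are not good for $j$. Then $\sum_j\epsilon_j\le12t$. Call $j$ \emph{regular} if $\epsilon_j<1/2$. At most $24t$ indices are not regular.

Let $j$ be regular. For every $u\in G$ there is $g$ such that $g$ and $g+u$ are both good for $j$. Hence $f_j$ and $uf_j$ are proportional or have disjoint supports. So the support of $f_j$ is a coset of a subgroup $K_j$, and $K_j$ acts on $f_j$ by a homomorphism to $\F_q^*$. This homomorphism is trivial because $M$ is coprime to $q-1$. Therefore $f_j$ is constant on its support.

At least a fraction $1-\epsilon_j>1/2$ of the cosets of $K_j$ occur as supports of the $f_i$. For two regular indices, these two families of cosets must cover a common point, and so they share a coset. Hence all regular indices have the same subgroup $K$. Let $Y$ be its annihilator. Some $j$ has $\epsilon_j\le12t/k'<1/2$, which gives
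\[
|Y|=\frac M{|K|}\le\frac{k'}{1-12t/k'}\le k'+24t=k+22t.
\]
The subspaces $\cR\cap I_Y$ and $\cR\cap I_X$ have codimension at most $24t$ and $t$ in $\cR$, respectively. Hence $|X\cap Y|\ge k'-25t=k-27t$, and $|X\triangle Y|\le76t$.
\end{proof}

The next lemma is a strict form of Young's inequality. All norms use counting measure.

\begin{lemma}\label{lem:young}
Let $\phi(v)=x^{2\wt(v)/3}$ on $\Sigma^t$. There is $\eta=\eta(q,x)\in(0,1)$ such that all nonnegative functions $g_1,g_2$ on $\Sigma^t$ satisfy
\[
\sum_{u,v\in\Sigma^t}\phi(u)g_1(v)g_2(u+v)\le\eta^t\,\|\phi\|_{3/2}\|g_1\|_{3/2}\|g_2\|_{3/2}.
\]
\end{lemma}

\begin{proof}
Let $t=1$. The summand is the geometric mean of the three functions
\[
(\phi(u)g_1(v))^{3/2},\qquad(\phi(u)g_2(u+v))^{3/2},\qquad(g_1(v)g_2(u+v))^{3/2}.
\]
H\"older's inequality gives the bound with $\eta=1$. For nonzero $g_1,g_2$, equality requires these functions to be proportional. Comparing the first two shows that $g_1$ and $g_2$ are constant, and then $\phi$ must be constant, which is false. Compactness gives $\eta<1$.

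The inequality is a bound on the norm of convolution by $\phi$ from $\ell^{3/2}$ to $\ell^3$. For general $t$, this operator is the $t$-th tensor power of the operator for $t=1$. Since $3/2\le3$, Minkowski's inequality shows that its norm is at most the $t$-th power of the norm for $t=1$; see~\cite{Bec}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
For $v\in I_X^\Sigma$, define
\[
\Phi(v)=\wt(v_D)+\tfrac23\bigl(\wt(v_{T_1})+\wt(v_{T_2})+\wt(v_J)\bigr).
\]
The average of $\Phi(gv)$ over $g\in G$ is $k\wt(v)/M$. By convexity and translation invariance, the sum in the theorem is at most $\sum_vx^{\Phi(v)}$.

Fix $v_D$. Then $u_1=v_{T_1}$ and $u_2=v_{T_2}$ range freely over $\Sigma^t$, and $v_J=A_1u_1+A_2u_2+w$, where $A_1,A_2$ are invertible and $w$ is fixed. Substituting $u_2'=A_1^{-1}A_2u_2$ gives
\[
\sum_{u_1,u_2}\phi(u_1)\phi(u_2)\phi(A_1u_1+A_2u_2+w)=\sum_{u_1,u_2'}\phi(u_1)g_1(u_2')g_2(u_1+u_2'),
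\]
where $g_1$ and $g_2$ are rearrangements of $\phi$. By Lemma~\ref{lem:young}, this is at most $\eta^t(1+(Q-1)x)^{2t}$. Summing over $v_D$ yields $\sum_vx^{\Phi(v)}\le\eta^t(1+(Q-1)x)^k$. The theorem follows from Lemma~\ref{lem:structure}, with $c_0=\frac1{76}\log_Q(1/\eta)$.
\end{proof}

\section{Improvement of the Gilbert-Varshamov Bound for Quantum Codes}\label{sec:5}

We now state and prove our main theorem.

\begin{thm}\label{thm:main}
Let $q$ be a prime power, let $0<\delta<1-1/q^2$ satisfy $H_{q^2}(\delta)<1/2$, and let $d-1=\lfloor\delta n\rfloor$. There is a constant $C=C(q,\delta)$ such that the following holds for all large $n$. If $k<n$ and
\begin{equation}\label{eq:main}
q^{-k}\,\Vol_q^S(2n,d-1)\le n^2\exp\bigl(-C\sqrt{\ln n\,\ln\ln n}\bigr),
\end{equation}
then there is a $k$-dimensional symplectic self-orthogonal code $\cC\subseteq\F_q^{2n}$ such that every vector in $\cC^\perp\setminus\cC$ has weight at least $d$.
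\end{thm}

Throughout this section, implicit constants depend only on $q$ and $\delta$, and $n$ is sufficiently large.

\subsection{The Random Code}

\paragraph{Constants.}
Recall $h$, $z$, and $\rho$ from Section~\ref{sec:2}. Put $\beta=(1/2-h)/2$, so that $0<\beta<1/4$. Let $c_0=c_0(q,z)$ be given by Theorem~\ref{thm:stab}. Choose $0<\zeta<1/2$ with
\begin{equation}\label{eq:zeta}
1+(Q-1)\rho^{1/\zeta}\le Q^{1/4}.
\end{equation}
Since $0<1-\frac Q{Q-1}\delta<1$, we can choose $0<\tau<\delta$ so small that, for all $\delta_1,\delta_2,\delta_3$ within $\tau$ of $\delta$,
\begin{equation}\label{eq:tau}
\prod_{i=1}^3\Bigl(1-\frac Q{Q-1}\delta_i\Bigr)\le1-\frac Q{Q-1}(\delta+2\tau).
\end{equation}
Let $\gamma=\tau^2/(11\ln q)$, and let $c_1$ be given by Theorem~\ref{thm:lagr}.

Choose a prime $u>\max\{q,\,1/\beta,\,3+2/c_0\}$ and a prime divisor $p$ of $(q^u-1)/(q-1)$. If $p$ divided $q-1$, then it would divide $u$, which is impossible as $u>q$. So $p\nmid q(q-1)$, $\ord_p(q)=u$, and $p>u$. We use the standard facts
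\begin{equation}\label{eq:orders}
\ord_{p^{j+1}}(q)/\ord_{p^j}(q)\in\{1,p\},\qquad \ord_{p^j}(q)=\Omega(p^j).
\end{equation}
Since $u$ is odd, $-1$ is not a power of $q$ modulo $p$.

\paragraph{The group.}
Put $\Lambda=\sqrt{\ln n\ln\ln n}$. Let $b$ be the least integer with $p^b\ge\ln^2n$, and set
\[
r=\bigl\lceil\sqrt{\ln n/\ln\ln n}\,\bigr\rceil,\qquad \omega=p^{-r},\qquad T=p^{br}.
\]
Let $a$ be the largest integer with $p^{ar}\le n/T^2$, and set
\[
m=p^a,\qquad G=(\mathbb Z/m\mathbb Z)^r,\qquad M=m^r.
\]
Then $\ln T=\Theta(\Lambda)$, $\ln m=\Theta(\Lambda)$, and $\ln(1/\omega)=o(\Lambda)$. In particular,
\begin{equation}\label{eq:sizes}
T^2\le n/M\le T^2/\omega,\qquad \omega T\ge1,\qquad \omega m\to\infty,\qquad a>b.
\end{equation}
The subgroup $p\hG$ has $\omega M$ elements, and the characters outside it are those of order $m$. Every nontrivial class $\alpha$ has $|\alpha|\ge u$ and $\alpha\ne-\alpha$.

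\paragraph{The coordinates.}
Choose $n_0\equiv n\pmod m$ with $\frac M{4m}-m<n_0\le\frac M{4m}$, and write
\[
n=\ell M+\ell'm+n_0,\qquad M/m\le\ell'<2M/m.
\]
We let $G$ act on the $n$ coordinates with three kinds of orbits.
\begin{itemize}
\item There are $\ell$ \emph{long orbits}, each a copy of $G$.
\item There are $\ell'$ \emph{short orbits}. Each has the form $G/\ker\chi$ for a character $\chi$ of order $m$, and each cyclic subgroup $\langle\chi\rangle$ is used at most twice. This is possible because $\hG$ has $\frac{(1-\omega)M}{(1-1/p)m}\ge M/m$ cyclic subgroups of order $m$.
\item There are $n_0$ \emph{fixed coordinates}.
\end{itemize}
Let $N=\ell+\ell'+n_0$ be the total number of orbits. We have $\ell=n/M-O(1)=n^{o(1)}$ and $\ell'=n^{1-o(1)}$. Consequently,
\begin{equation}\label{eq:N}
N\le\tfrac32\ell',\qquad n_0\ge N/10,\qquad T=o(\ell),\qquad \ln n=o(\omega\ell).
\end{equation}

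Call a nontrivial character \emph{large} if its order exceeds $m/p^b$, and \emph{small} otherwise. A character of order $m/p^j$ has at most $p^{jr}$ preimages under multiplication by $p^j$. So it lies in at most $p^{jr}$ cyclic subgroups of order $m$. Hence a large character occurs in at most $2p^{(b-1)r}=2\omega T$ short orbits.

The action on $V=\Sigma^n$ preserves the weight and the symplectic form. Let $V_0$ be the fixed subspace, which has dimension $2N$. For a large class $\alpha$, let $W_\alpha=V_\alpha$. For a small class, let $W_\alpha$ be the part of $V_\alpha$ supported on the long orbits. Let $W$ be the sum of all $W_\alpha$, and let $W'$ be the sum of the small components on the short orbits. This gives an orthogonal decomposition into nondegenerate submodules,
\[
V=W\oplus W'\oplus V_0,
\]
with $2\ell\le\dim_{E_\alpha}W_\alpha\le2\ell+4\omega T$.

Let $\cD$ consist of the vectors in $W'$ whose coordinates all lie in $\{0\}\times\F_q$. It is a $G$-invariant self-dual subspace of $W'$, and $\dim\cD\le2M$. Let $V_0'$ be the part of $V_0$ supported on the short orbits. Every vector in $W'\oplus V_0'$ is constant on each block of a fixed partition of the short orbits into blocks of size $p^b\ge\ln^2n$. Therefore
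\begin{equation}\label{eq:local}
\sum_{\xi\in W'\oplus V_0'}\rho^{\wt(\xi)}\le\bigl(1+Q\rho^{p^b}\bigr)^n\le1+n^{-2}.
\end{equation}

\paragraph{The number of checks.}
For a set $X$ of nontrivial characters and integers $s_\chi$, write $s(X)=\sum_{\chi\in X}s_\chi$.

\begin{lemma}\label{lem:checks}
There are integers $s_\chi$, $\chi\ne0$, constant on each set $\alpha\cup-\alpha$, such that
\begin{equation}\label{eq:s}
s_\chi=
\begin{cases}
2\ell(h+\beta)+O(1),&\chi\in p\hG,\\[2pt]
2\ell\bigl(h-\frac{\beta\omega}{1-\omega}\bigr)+O(1),&\chi\notin p\hG,
\end{cases}
\end{equation}
and such that $k_0=s(\hG\setminus\{0\})+\dim\cD+N$ and $\lambda_0=q^{-k_0}|B|$ satisfy
\begin{equation}\label{eq:lambda}
q^{-2p-1}\,\frac{c_1MN}{10}\le\lambda_0\le\frac{c_1MN}{10}.
\end{equation}
\end{lemma}

\begin{proof}
Let $k_1=\lceil\log_q(10|B|/(c_1MN))\rceil+2p$. It suffices to arrange that $0\le k_1-k_0<2p$. Both $k_1-\dim\cD-N$ and the sum of the main terms in \eqref{eq:s} equal $2h\ell M+O(M)$. So we can start with values satisfying \eqref{eq:s} and $0\le k_1-k_0=O(M)$.

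Increase $s_\chi$ by one on the pairs of classes of order $m$, in cyclic order, until $k_1-k_0<2\ord_m(q)$. Each pair is increased $O(1)$ times. Then, for $j=a-1,\ldots,1$, increase $s_\chi$ on one pair of classes of order $p^j$ until $k_1-k_0<2\ord_{p^j}(q)$. By \eqref{eq:orders}, this takes fewer than $p$ steps for each $j$. At the end, $0\le k_1-k_0<2u<2p$.
\end{proof}

Since $2(h+\beta)=1-2\beta$, we have $1\le s_\chi\le(1-\beta)\ell$ for all $\chi\ne0$. We write $s_\alpha$ for the value of $s_\chi$ on $\alpha$.

\paragraph{The code.}
Independently for each pair $\{\alpha,-\alpha\}$ of nontrivial classes, choose a uniformly random pair of mutually orthogonal submodules $S_\alpha\subseteq W_\alpha$ and $S_{-\alpha}\subseteq W_{-\alpha}$, each of dimension $s_\alpha$ over its field. Put
\[
S=\bigoplus_{\alpha\ne\{0\}}S_\alpha,\qquad \cC_0=S\oplus\cD.
\]
The code $\cC_0$ is self-orthogonal and $G$-invariant, and it has dimension $k_0-N$. We will complete it by a self-dual subspace of $V_0$.

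\begin{defn}[Spectrum and label]
Write $v\in\cD^\perp=W\oplus\cD\oplus V_0$ as $v=w+w'+y$. The \emph{label} of $v$ is $y(v)=y$. The \emph{spectrum} $X(v)$ is the union of the nontrivial classes $\alpha$ for which the component $w_\alpha$ is nonzero. We call $v$ \emph{bad} if $v\in\cC_0^\perp\cap B$ and $X(v)\ne\emptyset$.
\end{defn}

\begin{lemma}\label{lem:incidence}
Every fixed $w\in W$ satisfies $\Pr[w\perp S]\le2q^{-s(X(w))}$.
\end{lemma}

\begin{proof}
Fix a pair $\{\alpha,-\alpha\}$. Put $F=q^{|\alpha|}$, $s=s_\alpha$, and $f=\dim_{E_\alpha}W_\alpha$. Each of $S_\alpha$ and $S_{-\alpha}$ is uniformly distributed. Given $S_\alpha$, the space $S_{-\alpha}$ is uniform among the $s$-dimensional subspaces of $S_\alpha^\perp\cap W_{-\alpha}$.

If $w_{-\alpha}\ne0$, then $S_\alpha\perp w_{-\alpha}$ means that $S_\alpha$ lies in a fixed $E_\alpha$-hyperplane. This has probability at most $F^{-s}$. The same holds with the two classes exchanged.

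Suppose that both $w_\alpha$ and $w_{-\alpha}$ are nonzero. Given any $S_\alpha$ that does not contain $w_\alpha$, the event $S_{-\alpha}\perp w_\alpha$ has probability at most $F^{-s}$. The probability that $S_\alpha$ contains $w_\alpha$ and is orthogonal to $w_{-\alpha}$ is at most $F^{s-f}F^{-(s-1)}$. So both orthogonality conditions hold with probability at most
\[
F^{-2s}\bigl(1+F^{1+2s-f}\bigr)\le F^{-2s}\bigl(1+2^{1-2\beta\ell}\bigr).
\]
Multiply these bounds over all pairs and use $(1+2^{1-2\beta\ell})^M\le2$.
\end{proof}

\subsection{Bad Vectors with Small Spectrum}

\begin{lemma}\label{lem:small}
With probability $1-o(1)$, every bad vector has $|X(v)|>(1-\zeta)M$.
\end{lemma}

\begin{proof}
Fix a closed set $X\subseteq\hG\setminus\{0\}$ with $0<|X|\le(1-\zeta)M$. Put $X^+=X\cup\{0\}$ and $\Delta=\Delta(X^+)$.

If $v\in\cD^\perp\cap B$ has spectrum $X$, then its restriction to the long orbits lies in $(I_{X^+}^\Sigma)^\ell$ and has weight at most $\delta n$. By Theorem~\ref{thm:stab} and $n/M=\ell+O(1)$, the number of such restrictions is at most
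\[
z^{-\delta n|X^+|/M}\Bigl(\sum_{v'\in I_{X^+}^\Sigma}z^{|X^+|\wt(v')/M}\Bigr)^\ell\le Q^{h\ell|X^+|-c_0\ell\Delta+O(|X|)}.
\]
Each restriction is compatible with at most $Q^{2\omega T|X|}$ choices for the component $w\in W$. By \eqref{eq:s},
\[
\frac{s(X)}2=\ell h|X|+\frac{\ell\beta}{1-\omega}\bigl(|X\cap p\hG|-\omega|X|\bigr)+O(|X|).
\]
We apply Lemma~\ref{lem:incidence} and a union bound over $w$. A bad vector with spectrum $X$ exists with probability at most $2Q^{\ell\Theta_X+O(\omega T|X|)}$, where
\[
\Theta_X=h-c_0\Delta-\frac\beta{1-\omega}\bigl(|X\cap p\hG|-\omega|X|\bigr).
\]
We claim that $\Theta_X\le-\beta\omega|X|/2$.

\medskip\noindent
\textbf{Case 1: $X\subseteq p\hG$.}
Here $|X|\ge u\ge1/\beta$, so $\Theta_X\le h-\beta|X|\le-\beta|X|/2$.

\medskip
In the remaining cases, $X$ contains a character of order $m$. Thus $\omega|X|=\Omega(\omega m)\to\infty$ by \eqref{eq:orders} and \eqref{eq:sizes}.

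\medskip\noindent
\textbf{Case 2: $X\not\subseteq p\hG$ and $c_0\Delta\ge\omega|X|$.}
Here $\Theta_X\le h-\omega|X|+2\beta\omega|X|\le h-\omega|X|/2$, which proves the claim.

\medskip\noindent
\textbf{Case 3: $X\not\subseteq p\hG$ and $c_0\Delta<\omega|X|$.}
Let $Y$ be a subgroup with $|X^+\triangle Y|=\Delta$. Since $\Delta=o(M)$ and $|X|\le(1-\zeta)M$, the subgroup $Y$ is proper. Its image in $\hG/p\hG\cong\F_p^r$ is then proper as well, and so $|Y\cap p\hG|\ge p\omega|Y|$. Using $p\omega\le1$ and $p\ge3+2/c_0$, we get
\[
|X\cap p\hG|\ge p\omega(|X|-\Delta)-\Delta-1\ge p\omega|X|-2\Delta-1\ge3\omega|X|-1.
\]
Hence $\Theta_X\le h+\beta-2\beta\omega|X|$, which again proves the claim.

\medskip
Since $T=o(\ell)$, the probability for a fixed $X$ is at most $Q^{-\beta\omega\ell|X|/3}$. The sum over all $X$ is at most $\sum_{j\ge1}\bigl(MQ^{-\beta\omega\ell/3}\bigr)^j$, which is $o(1)$ by \eqref{eq:N}.
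\end{proof}

\subsection{Bad Vectors with Large Spectrum}

Let $\cB$ be the set of bad vectors with $|X(v)|>(1-\zeta)M$. Call a vector \emph{atypical} if its weight on the fixed coordinates differs from $\delta n_0$ by more than $\tau n_0$.

\begin{lemma}\label{lem:large}
With probability at least $1/2-o(1)$, the following statements all hold.
\begin{enumerate}
\item[(i)] $|\cB|\le c_1MNq^N$.
\item[(ii)] No vector in $\cB$ has label zero.
\item[(iii)] At most $q^Ne^{-\tau^2n_0}$ vectors in $\cB$ are atypical.
\end{enumerate}
\end{lemma}

\begin{proof}
We group the vectors by the closed set $Z=\hG\setminus(X(v)\cup\{0\})$, which has size less than $\zeta M$. On each long orbit, $v$ is orthogonal to $I_{-Z}^\Sigma$. For $Z\ne\emptyset$, Lemma~\ref{lem:fourier} and Theorem~\ref{thm:stab} with $x=\rho^{M/|Z|}$ bound the $\mu$-probability of this event on one orbit by
\[
Q^{-|Z|}\bigl(1+(Q-1)\rho^{M/|Z|}\bigr)^{|Z|}\le Q^{-3|Z|/4},
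\]
where we used \eqref{eq:zeta}. On the other hand, $s(Z)\le\ell|Z|$. So Lemma~\ref{lem:incidence} shows that a fixed $v\in\cD^\perp$ with this set $Z$ lies in $\cC_0^\perp$ with probability at most $2q^{N-k_0}|\cD|\,Q^{\ell|Z|/2}$.

Let $\cA\subseteq V$ be an event that does not depend on the long orbits. Under $\mu$, the event $\cD^\perp\cap\cA$ is independent of the long orbits. By the first bound in Lemma~\ref{lem:fourier}, the expected number of vectors in $\cB\cap\cA$ with a given $Z$, possibly empty, is at most
\begin{equation}\label{eq:givenZ}
2n\lambda_0q^N\,|\cD|\,\mu(\cD^\perp\cap\cA)\,Q^{-\ell|Z|/4}.
\end{equation}
Note that $\sum_{Z\ne\emptyset}Q^{-\ell|Z|/4}\le(1+Q^{-\ell/4})^M-1\le n^{-2}$. Also, Lemma~\ref{lem:fourier} and \eqref{eq:local} give
\[
|\cD|\,\mu(\cD^\perp)\le2,\qquad |\cD|\,\mu\bigl((\cD\oplus V_0')^\perp\bigr)\le2Q^{-\ell'},\qquad |\cD|\,|B\cap\cD^\perp|\le2|B|.
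\]

For (i), the last inequality shows that $Z=\emptyset$ contributes at most $4\lambda_0q^N$ to $\E|\cB|$. By \eqref{eq:givenZ} with $\cA=V$, all other sets $Z$ together contribute $o(\lambda_0q^N)$. So $\E|\cB|\le5\lambda_0q^N$. By \eqref{eq:lambda} and Markov's inequality, (i) holds with probability at least $1/2$.

For (ii), take $\cA=(V_0')^\perp$, which contains every vector with label zero. Summing \eqref{eq:givenZ} over $Z$ gives $\E|\cB\cap\cA|=O(n\lambda_0q^{N-2\ell'})$. This is $o(1)$ by \eqref{eq:N}, since $\lambda_0=O(n^2)$.

For (iii), let $\cA$ be the set of atypical vectors. This event is independent of $\cD^\perp$, and $\mu(\cA)\le2e^{-2\tau^2n_0}$ by Hoeffding's inequality. So $\E|\cB\cap\cA|=O(n^3q^Ne^{-2\tau^2n_0})$, and (iii) fails with probability $o(1)$.
\end{proof}

\begin{lemma}\label{lem:labels}
Suppose that (i)--(iii) hold. Then the set $U=\{y(v):v\in\cB\}\subseteq V_0$ satisfies the hypotheses of Theorem~\ref{thm:lagr}.
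\end{lemma}

\begin{proof}
The set $U$ is closed under nonzero scalars, and $0\notin U$ by (ii).

The set $\cB$ is $G$-invariant, and the label is constant on each orbit. If $g\in G$ fixes $v\in\cB$, then every character in $X(v)$ is trivial on $g$. Since $|X(v)|>M/2$, this forces $g=0$. So every orbit in $\cB$ has size $M$, and (i) gives $|U|\le c_1Nq^N$.

It remains to bound the energy. Write a label as $(y',x)$, where $x\in\Sigma^{n_0}$ is its restriction to the fixed coordinates. A vector and its label agree on these coordinates. Replacing $x$ by another vector of the same weight changes neither the total weight, nor the spectrum, nor membership in $\cC_0^\perp$. Hence $U$ is a disjoint union of sets $\{y'\}\times\mathcal S$, where $\mathcal S$ is a Hamming sphere centered at zero.

By (iii), at most $4q^Ne^{-\tau^2n_0}|U|^2$ of the quadruples counted by $\En(U)$ have an atypical entry. To count the others, fix three of the sets $\{y'\}\times\mathcal S$, with radii $\delta_in_0$ and $|\delta_i-\delta|\le\tau$. Draw $x_1,x_2,x_3$ independently and uniformly from the three spheres. The fourth entry is typical only if
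\begin{equation}\label{eq:sum}
\wt(x_1+x_2-x_3)\le(\delta+\tau)n_0.
\end{equation}
The uniform measure on the $i$-th sphere is at most $n_0+1$ times the product measure with parameter $\delta_i$. Under the three product measures, the coordinates of $x_1+x_2-x_3$ are independent. Each is nonzero with probability $\delta^*$, where
\[
1-\frac Q{Q-1}\delta^*=\prod_{i=1}^3\Bigl(1-\frac Q{Q-1}\delta_i\Bigr).
\]
By \eqref{eq:tau}, $\delta^*\ge\delta+2\tau$. So Hoeffding's inequality bounds the probability of \eqref{eq:sum} by $(n_0+1)^3e^{-2\tau^2n_0}$. Altogether,
\[
\En(U)\le4q^Ne^{-\tau^2n_0}|U|^2+(n_0+1)^3e^{-2\tau^2n_0}|U|^3\le N^{O(1)}q^{3N}e^{-\tau^2N/10}\le q^{(3-\gamma)N}.\qedhere
\]
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a choice of $S$ for which the conclusions of Lemmas~\ref{lem:small} and~\ref{lem:large} both hold. Then every bad vector lies in $\cB$. The space $V_0$ is a nondegenerate symplectic space of dimension $2N$. By Lemma~\ref{lem:labels} and Theorem~\ref{thm:lagr}, it has a self-dual subspace $L$ disjoint from $U$.

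Put $\cC_1=\cC_0\oplus L$. This code is self-orthogonal of dimension $k_0$, and
\[
\cC_1^\perp=\{v\in\cC_0^\perp:y(v)\in L\}.
\]
Let $v\in\cC_1^\perp\cap B$. If $X(v)\ne\emptyset$, then $v$ is bad and $y(v)\in U\cap L$, which is impossible. So $X(v)=\emptyset$, and hence $v\in\cD\oplus L\subseteq\cC_1$. Thus every vector in $\cC_1^\perp\setminus\cC_1$ has weight at least $d$.

By \eqref{eq:lambda} and \eqref{eq:sizes},
\[
q^{-k_0}|B|=\Omega(MN)=\Omega\Bigl(\frac{M^2}m\Bigr)=\Omega\Bigl(\frac{\omega^2n^2}{T^4m}\Bigr).
\]
This is at least $n^2e^{-C\Lambda}$ for a suitable constant $C$. So \eqref{eq:main} implies $k\ge k_0$. Extend $\cC_1$ to a self-orthogonal code $\cC$ of dimension $k$. Then $\cC^\perp\setminus\cC\subseteq\cC_1^\perp\setminus\cC_1$, which completes the proof.
\end{proof}

Lemma~\ref{lem:stabilizer} turns Theorem~\ref{thm:main} into a statement about quantum codes.

\begin{cor}\label{cor:main}
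Fix a prime power $q$ and $0<\delta<1-1/q^2$ with $H_{q^2}(\delta)<1/2$. For all large $n$, an $[[n,n-k,d']]_q$ stabilizer code with $d'>\delta n$ exists whenever $k<n$ satisfies \eqref{eq:main}. In particular, one can take
\[
n-k=\bigl(1-2H_{q^2}(\delta)\bigr)n+\Bigl(\frac52-o(1)\Bigr)\log_qn.
\]
\end{cor}

\begin{rmk}
The coefficient of $\log_qn$ is $1/2$ in the quantum GV bound and $3/2$ in Lemma~\ref{lem:previous}. The codes constructed here are degenerate, since $\cD$ contains nonzero vectors of weight at most $m=n^{o(1)}$. We do not know whether pure stabilizer codes or classical linear codes achieve the factor $n^{2-o(1)}$.
\end{rmk}

\end{document}
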